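# The extremal gap between resurgence and asymptotic resurgence, and the failure of Harbourne's containment in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every $\mathbf P^N$, $N\ge2$, we construct finite point sets with resurgence $\rho=(N+1)/2$ and asymptotic resurgence $\widehat\rho=1+N/n$, for all large $n$. It follows that the supremum of $\rho/\widehat\rho$ over finite subsets of $\mathbf P^N$ is exactly $(N+1)/2$ in characteristic other than 2. We also prove that, for given $N,r\geq 2$, the containment $I^{(Nr-N+1)}\subseteq I^r$ holds for all finite subsets of $\mathbf P^N$ if and only if $r$ is a power of the characteristic. Over $\mathbf C$ it therefore fails for every such pair $(N,r)$.

## 1. Introduction

Let $K$ be an algebraically closed field, $N\ge2$, and $R=K[x_0,\dots,x_N]$. Point sets are finite, nonempty and reduced. If $I$ is the ideal of a point set in $\mathbf P^N$, then $I^{(m)}$ is generated by the forms vanishing to order at least $m$ at each point. The resurgence [BH] and asymptotic resurgence [GHV] are
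$$\rho(I)=\sup\{m/r: I^{(m)}\not\subseteq I^r\},\qquad
\widehat\rho(I)=\sup\{m/r: I^{(mc)}\not\subseteq I^{rc}\text{ for }c\gg0\}.$$
One always has $I^{(Nr)}\subseteq I^r$ [ELS, HH]. Harbourne [B+] conjectured that
$$I^{(Nr-N+1)}\subseteq I^r. \tag{H}$$

### Previous results

The first ideals with $\rho\ne\widehat\rho$ were found by Dumnicki, Harbourne, Nagel, Seceleanu, Szemberg and Tutaj-Gasińska. They proved [D+, Theorem 2.1] that the Fermat configurations in $\mathbf P^2$ satisfy
$$\widehat\rho=\frac{n+1}{n},\qquad \rho=\frac32\qquad(n\ge3).$$
Later examples include the Klein and Wiman configurations, which also have $\rho=3/2$ [BDH+], and certain monomial ideals [DFMS, DD]. For points, the bound $\rho\le\frac{N+1}2\widehat\rho$ follows by combining [DFMS, Proposition 4.19] with [HKZ, Corollary 2.8]. To my knowledge, no point set with $\rho/\widehat\rho>3/2$ was known in any dimension.

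The first counterexample to (H) is in [DST]. Harbourne and Seceleanu [HS] gave counterexamples in characteristic $p$ for special pairs $(N,r)$ depending on $p$. Resurgences for a family of these are computed in [D+, Theorem 3.2]. In characteristic zero, all counterexamples known to me are failures of $I^{(3)}\subseteq I^2$ in codimension two; see for example [DST, BDH+, Ak, DS]. In the positive direction, (H) holds when $r$ is a power of the characteristic [B+, Example 8.4.4]. The recent preprint [SH] proves that each fixed $I$ satisfies (H) for $r\gg0$.

### New results

The first theorem extends the Fermat phenomenon of [D+] to every dimension, with the optimal constant.

**Theorem A.** *Assume $\operatorname{char}K\neq2$. For every $N\ge2$ and $n\ge 2N+6$ there is a point set in $\mathbf P^N$ whose ideal $I$ satisfies $I^{(N+1)}\not\subseteq I^2$ and*
$$\widehat\rho(I)=\frac{n+N}{n},\qquad \rho(I)=\frac{N+1}{2}.$$

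Thus $\rho$ can be arbitrarily large while $\widehat\rho$ is arbitrarily close to 1.

Write $\overline{I}$ for integral closure. Harbourne, Kettinger and Zimmitti introduced $\rho_{int}(I)=\sup\{m/r:\overline{I^m}\not\subseteq I^r\}$. They proved $\rho_{int}\le N/2$ for fat point schemes, and asked whether such a scheme ever has $\rho_{int}>1$ [HKZ, Corollary 2.8 and §4].

**Corollary B.** *Assume $\operatorname{char}K\ne2$. As $I$ ranges over the ideals of point sets in $\mathbf P^N$,*
$$\sup_I\frac{\rho(I)}{\widehat\rho(I)}=\frac{N+1}2,\qquad \max_I\rho_{int}(I)=\frac N2 .$$

A second construction decides (H) for every dimension, exponent and characteristic.

**Theorem C.** *Let $N,r\ge2$. Then (H) holds for all point sets in $\mathbf P^N_K$ if and only if $\operatorname{char}K=p>0$ and $r$ is a power of $p$. In every other case there is an explicit point set with*
$$I^{(Nr-N+1)}\not\subseteq\overline{I^r}.$$

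In particular, the containment $I^{(2r)}\subseteq I^r$ for points in $\mathbf P^2_{\mathbf C}$ is optimal for every $r$. Moreover, for any $N$ and $r_0$, a single point set in $\mathbf P^N_{\mathbf C}$ violates (H) for all $2\le r\le r_0$. So the threshold in [SH] cannot be bounded in terms of $N$.

### Standard facts used

**(F1)** If $\mathfrak c$ is generated by a regular sequence of forms of degrees $d_1\le\dots\le d_s$, then its powers are unmixed and $\operatorname{reg}\mathfrak c^r=(r-1)d_s+\sum(d_i-1)+1$.

**(F2)** If $\mathfrak c,\mathfrak c'$ are homogeneous and $\dim R/\mathfrak c\le1$, then $\operatorname{reg}(\mathfrak c\mathfrak c')\le\operatorname{reg}\mathfrak c+\operatorname{reg}\mathfrak c'$ [CH, Theorem 2.5]. A homogeneous ideal agrees with its saturation in degrees at least its regularity.

**(F3)** One has $g\in\overline{I^s}$ if and only if $w(g)\ge s\,w(I)$ for every discrete valuation $w$ of $\operatorname{Frac}R$ that is nonnegative on $R$ [HuS, §6.8].

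**(F4)** If $I$ is the ideal of a point set in $\mathbf P^N$, then $\overline{I^{r+N-1}}\subseteq I^r$ for all $r\ge1$. This is a case of the Aberbach–Huneke theorem [AH]; see [HKZ, Corollary 2.8].

## 2. Proof of Theorem A

Throughout this section $\operatorname{char}K\ne2$ and $n\ge2N+6$. Put
$$k=N+1,\qquad\delta=n+N,\qquad e=n\delta .$$

### 2.1. The configuration

As in the Fermat example of [DST], we add to a complete intersection some points at which special hypersurfaces through it are very singular.

Since $n\ge2k$, there is a monic $h\in K[T]$ of degree $n$ with
$$h\equiv0 \pmod{T^k},\qquad h\equiv1\pmod{(T-1)^k}.$$
Define
$$v_1=x_2^n\,h(x_1/x_2),\qquad v_j=x_j^n\ \ (2\le j\le N),\qquad v_0=v_1-v_2,$$
$$\ell_j=x_j\ \ (1\le j\le N),\qquad \ell_0=x_1-x_2,\qquad P=\ell_0\ell_1\cdots\ell_N .$$
Then $\ell_j^k$ divides $v_j$ for $0\le j\le N$, and $v_1,\dots,v_N$ have no common zero in the hyperplane $x_0=0$.

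Choose general forms $H_1,\dots,H_N$ of degree $n-k$, and put
$$F_j=v_j+x_0^kH_j\ \ (1\le j\le N),\qquad F_0=F_1-F_2,\qquad J=(F_1,\dots,F_N).$$
The scheme $V(J)$ misses $x_0=0$, so it is finite. On the chart $x_0=1$, the linear system spanned by $v_j$ and $x_0^kR_{n-k}$ contains $1,x_1,\dots,x_N$, and so defines an embedding. By Bertini's theorem, $V(J)$ is reduced.

Let $\mathfrak a=(x_0,P)$. It defines a reduced union $Y$ of $N+1$ linear spaces of dimension $N-2$, disjoint from $V(J)$. Let $\mathfrak g$ be generated by $N-2$ general forms in $J_e$, so $\mathfrak g=0$ if $N=2$. Since $e>n$, the system $J_e$ embeds $\mathbf P^N\setminus V(J)$. By Bertini's theorem again, $C=\mathfrak a+\mathfrak g$ is a complete intersection defining a reduced finite subset of $Y$.

Our point set is $V(J)\cup V(C)$. By $\mathfrak g\subseteq J$ and (F1), its ideal satisfies
$$I=J\cap C=(J\cap\mathfrak a)+\mathfrak g,\qquad I^{(m)}=J^m\cap C^m. \tag{1}$$
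In particular, nonzero forms in $I^{(m)}$ have degree at least $mn$.

Let
$$f=F_0F_1\cdots F_N .$$
It lies in $J^{N+1}$. Since $F_j\in(x_0,\ell_j)^k$, it also vanishes to order at least $N+1$ at every point of $Y$. Hence
$$f\in I^{(N+1)},\qquad \deg f=(N+1)n<e. \tag{2}$$

### 2.2. The non-containment

In $S'=K[x_1,x_2]$, let $\mathfrak b=(v_1,v_2)\cap(\ell_0\ell_1\ell_2)$.

**Lemma 2.1.**

(a) *The part of $\mathfrak b$ of degree at most $n+1$ is spanned by $x_2v_1-x_1v_2$.*

(b) *$v_0v_1v_2\notin\mathfrak b^2$.*

*Proof.* The zeros of $\ell_0\ell_1\ell_2$ in $\mathbf P^1$ are represented by $(0,1),(1,0),(1,1)$. At these points $(v_1,v_2)$ takes the values $(0,1),(1,0),(1,1)$, respectively.

(a) Suppose $av_1+bv_2\in\mathfrak b$, where $a,b$ are forms of the same degree, at most 1. Evaluation at the three points gives $x_1\mid b$, $x_2\mid a$ and $(a+b)(1,1)=0$. So $(a,b)$ is a scalar multiple of $(x_2,-x_1)$.

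(b) Suppose $v_0v_1v_2=\sum a_sb_s$, with forms $a_s,b_s\in\mathfrak b$ and $\deg a_s+\deg b_s=3n$. Write $a_s=a_{s1}v_1+a_{s2}v_2$ homogeneously and put $\tilde a_s=a_{s1}T_1+a_{s2}T_2$. Define $\tilde b_s$ likewise.

Then $Q=\sum\tilde a_s\tilde b_s$ is a quadratic form in $T_1,T_2$ whose coefficients have degree $n$. We have $Q(v_1,v_2)=v_0v_1v_2$. By the product rule,
$$\frac{\partial Q}{\partial T_i}(v_1,v_2)\in\mathfrak b\qquad(i=1,2).$$

The form $Q-v_0T_1T_2$ vanishes at $(T_1,T_2)=(v_1,v_2)$. Since $v_1,v_2$ are coprime, Gauss's lemma and a comparison of degrees give
$$Q=v_0T_1T_2+(v_2T_1-v_1T_2)(\alpha T_1+\beta T_2),\qquad\alpha,\beta\in K.$$
The two derivatives above are therefore
$$v_2(v_0+\alpha v_1+\beta v_2)\qquad\text{and}\qquad v_1(v_0-\alpha v_1-\beta v_2).$$
Both vanish at all three points. The first at $(0,1)$ gives $\beta=1$. The second at $(1,0)$ gives $\alpha=1$. The first at $(1,1)$ gives $\alpha+\beta=0$. So $2=0$, a contradiction. ∎

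Let $S=K[x_1,\dots,x_N]$, and write $g^\circ\in S$ for the result of setting $x_0=0$ in $g$. Put $y=x_3\cdots x_N$ and $\mathfrak d=(x_3^{n-1},\dots,x_N^{n-1})\subseteq S$. For $N=2$ this means $y=1$ and $\mathfrak d=0$. We claim that
$$g\in J\cap\mathfrak a\quad\Longrightarrow\quad g^\circ\in y\,\mathfrak bS+P\,\mathfrak d. \tag{3}$$

Indeed, $g^\circ\in(v_1,v_2,x_3^n,\dots,x_N^n)\cap(P)$. Expand it in monomials in $x_3,\dots,x_N$ with coefficients in $S'$. Every monomial that occurs is divisible by $y$, and every coefficient is divisible by $\ell_0\ell_1\ell_2$. If the monomial has an exponent at least $n$, the term lies in $P\mathfrak d$. Otherwise its coefficient lies in $(v_1,v_2)$, hence in $\mathfrak b$. This proves (3).

**Proposition 2.2.** *$f\notin I^2$.*

*Proof.* Suppose $f\in I^2$. Since $\deg f<e$, (1) gives $f\in(J\cap\mathfrak a)^2$. By (3),
$$f^\circ=v_0v_1v_2\,y^n\in y^2\mathfrak b^2S+y^2\mathfrak d.$$
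Every monomial of $y^2\mathfrak d$ has exponent at least $n+1$ in one of $x_3,\dots,x_N$. Taking the coefficient of $y^n$ gives $v_0v_1v_2\in\mathfrak b^2$, contrary to Lemma 2.1(b). ∎

### 2.3. The resurgence

By (2) and Proposition 2.2, $\rho(I)\ge(N+1)/2$. For the reverse inequality, let $2m\ge(N+1)r+1$. We show that $I^{(m)}\subseteq I^r$, and we may assume $r\ge2$.

We have $C^m\subseteq\mathfrak a^r+\mathfrak g^r$. For $N=2$ this holds because $C=\mathfrak a$, and for $N\ge3$ because $m>2r$.

Let $g\in I^{(m)}$ be a nonzero form, of degree $d\ge mn$. Write $g=g'+g''$ with $g'\in\mathfrak a^r$ and $g''\in\mathfrak g^r$ homogeneous of degree $d$. Then $g''\in I^r\subseteq J^r$, so $g'\in J^r\cap\mathfrak a^r$. Since $V(J)\cap Y=\emptyset$, the form $g'$ lies in the saturation of $J^r\mathfrak a^r$.

By (F1) and (F2),
$$\operatorname{reg}(J^r\mathfrak a^r)\le(r+N-1)n-N+1+r(N+1).$$
This is at most $mn$, because
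$$(m-r-N+1)\,n\ \ge\ \big((N-1)(r-2)+1\big)(N+3)\ \ge\ (N+1)(r-2)+N+3,$$
and the last expression equals $r(N+1)-N+1$. Hence $g'\in J^r\mathfrak a^r\subseteq I^r$, and $g\in I^r$. This proves $\rho(I)=(N+1)/2$.

### 2.4. The asymptotic resurgence: lower bound

The polynomial $h(T)-T$ has degree $n>2$ and has simple roots at 0 and 1. Choose another root $\xi$ and put $q=(0:\xi:1:\dots:1)$. Then $f(q)=\xi(\xi-1)\ne0$, while $x_2v_1-x_1v_2$ vanishes at $q$.

A form $g\in I$ of degree less than $\delta$ lies in $J\cap\mathfrak a$. The ideal $P\mathfrak d$ is zero in degrees below $\delta$, and $\deg y=N-2$. By (3) and Lemma 2.1(a), $g^\circ$ is a multiple of $x_2v_1-x_1v_2$. So $g(q)=0$. Consequently every form in $I^s$ of degree less than $s\delta$ vanishes at $q$.

Suppose $m/r<\delta/n$. The form $f^{\lceil mc/(N+1)\rceil}\in I^{(mc)}$ does not vanish at $q$. Its degree is at most $mcn+(N+1)n$, which is less than $rc\delta$ for $c\gg0$. So it is not in $I^{rc}$ for $c\gg0$. Hence $\widehat\rho(I)\ge\delta/n$.

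### 2.5. The asymptotic resurgence: upper bound

Following [DFMS], we use integral closures and valuations.

**Proposition 2.3.** *If $mn\ge s\delta$, then $I^{(m)}\subseteq\overline{I^s}$.*

*Proof.* Let $\mathfrak e$ be generated by the forms $x_0F_j$ and $(P/\ell_j)F_j$ for $1\le j\le N$. They lie in $J\cap\mathfrak a\subseteq I$ and have degree at most $\delta$.

The ideals $\mathfrak e$ and $J\mathfrak a$ define the same ideal sheaf. This is clear where $x_0\ne0$. At a point with $x_0=0$, some $F_j$ is a unit, so $x_0$ lies in $\mathfrak e$ locally. Modulo $x_0$ we have $(P/\ell_j)F_j=P\cdot(v_j/\ell_j)$, and $v_j/\ell_j$ is a unit at that point. So $P$ lies in $\mathfrak e$ locally as well.

Let $w$ be a valuation as in (F3). Choose $i$ with $\mu=w(x_i)\geq 0$ minimal. For a nonzero form $g$ put
$$w_0(g)=w(g/x_i^{\deg g})=w(g)-\mu\deg g\ \ge0 .$$
For a homogeneous ideal, take the minimum over its forms. This depends only on the dehomogenized ideal on the chart $x_i\ne0$.

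Put $A=w_0(\mathfrak a)$, $D=w_0(J)$ and, if $N\ge3$, $B=w_0(\mathfrak g)$. Since $V(J)\cap Y=\emptyset$, we have $\min(A,D)=0$. The generators of $\mathfrak e$ and of $\mathfrak g$ give
$$w(I)\le\delta\mu+A+D,\qquad\qquad w(I)\le e\mu+B\quad(N\ge3). \tag{4}$$

Let $\kappa=n/\delta$, and let $g\in J^m\cap C^m$ be a nonzero form of degree $d\geq mn$. By (F3) it suffices to prove $w(g)/m\ge\kappa\,w(I)$.

*Case $A=0$.* Here $w(g)/m\ge n\mu+D\ge\kappa(\delta\mu+D)\ge\kappa\,w(I)$.

*Case $D=0$.* Write $g=\sum_j g_j$, with $g_j\in\mathfrak a^{m-j}\mathfrak g^j$ homogeneous of degree $d$. It suffices to bound each nonzero $g_j$. For such a term $d\ge je$. With $\theta=j/m$ we get
$$w(g_j)/m\ \ge\ \max(n,\theta e)\,\mu+(1-\theta)A+\theta B. \tag{5}$$
(For $N=2$ only $j=0$ occurs, and the last term is absent.)

If $\theta\le1-\kappa$, the right side of (5) is at least $\kappa(\delta\mu+A)\ge\kappa\,w(I)$.

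If $\theta>1-\kappa$, put $a=1-\theta$ and $b=\theta-(1-\kappa)$. Then $a,b\ge0$, $a+b=\kappa$ and $b\le\theta$. Since $(1-\kappa)e=nN$, we also have
$$a\delta+be\le n+\theta e-nN\le\theta e .$$
So the right side of (5) is at least $a(\delta\mu+A)+b(e\mu+B)$. By (4), this is at least $\kappa\,w(I)$. ∎

If $m/r>\delta/n$, then Proposition 2.3 and (F4) give
$$I^{(mc)}\subseteq\overline{I^{rc+N-1}}\subseteq I^{rc}\qquad\text{for } c\gg0.$$
Hence $\widehat\rho(I)=\delta/n$, and Theorem A is proved. ∎

### 2.6. Proof of Corollary B

We first recall why the upper bound holds. Let $I$ be the ideal of any point set, and suppose $I^{(m)}\not\subseteq I^r$. Then $r\ge2$. By (F4), some $g\in I^{(m)}$ is not in $\overline{I^{r+N-1}}$. Thus $g^c\notin I^{(r+N-1)c}$ for all $c\geq1$, and
$$\frac mr\le\frac{r+N-1}{r}\,\widehat\rho(I)\le\frac{N+1}2\,\widehat\rho(I).$$
Letting $n\to\infty$ in Theorem A shows that the constant is optimal.

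Now take the ideal of Theorem A with $n\ge\max(2N+6,N^2)$. Then $(N+1)n\ge N\delta$, so $f\in\overline{I^N}\setminus I^2$ by Propositions 2.2 and 2.3. Hence $\rho_{int}(I)\ge N/2$, which matches the upper bound of [HKZ]. ∎

## 3. Proof of Theorem C

The positive direction is known, and we recall its proof. Suppose $r$ is a power of $p=\operatorname{char}K$. The ideal $I_z$ of a point has $N$ generators, so $I_z^{N(r-1)+1}$ lies in the Frobenius power $I_z^{[r]}$. By flatness of Frobenius,
$$I^{(Nr-N+1)}\subseteq\bigcap_z I_z^{[r]}=I^{[r]}\subseteq I^r.$$

The negative direction follows from a more precise statement.

**Theorem 3.1.** *Let $r\ge2$. If $\operatorname{char}K=p>0$, assume that $r$ is not a power of $p$. Put $m=N(r-1)+1$. Choose integers $t\ge m$ and $u\ge(m+N)t$ such that $\nu=\sum_{i=0}^Nu^it^{N-i}$ is nonzero in $K$. Let $W\subset\mathbf P^N$ be defined by the $2\times2$ minors of*
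$$\begin{pmatrix}x_0^t&x_1^t&\cdots&x_{N-1}^t&x_N^t\\ x_1^u&x_2^u&\cdots&x_N^u&x_0^u\end{pmatrix}.$$
*Then $W$ consists of $\nu$ reduced points, including $q=(1:\dots:1)$. Let $I$ be the ideal of $W\setminus\{q\}$, and put $\omega=Nu+t-N$. Then $I^{(m)}$ contains a form of degree $d=r\omega-1$ that is not in $\overline{I^r}$.*

Suitable $t,u$ always exist. In characteristic $p$, choose them so that exactly one is divisible by $p$.

The idea of omitting one point and testing vanishing there comes from [HS] and [D+, §3], where the point is omitted from $\mathbf P^N(\mathbf F_s)$. Here $W$ is the zero locus of a section of a twisted pullback of the tangent bundle. Such zero loci classically have the Cayley–Bacharach property [GH]. Akesseh [Ak] used pullback by finite maps to propagate existing counterexamples; we pull back only the bundle.

### 3.1. The set $W$

Read indices modulo $N+1$. At a point of $W$ both rows of the matrix are nonzero, so the second is a nonzero multiple of the first. If $x_i=0$, then $x_{i+1}=0$, and so all coordinates vanish. Hence $W$ lies in the torus $\mathbf G_m^{N+1}/\mathbf G_m$.

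As a scheme, $W$ is the kernel of the endomorphism $(x_i)\mapsto(x_{i+1}^u/x_i^t)$ of this torus. On the character lattice the endomorphism has eigenvalues $u\zeta-t$, where $\zeta\ne1$ runs over the complex $(N+1)$-st roots of unity. Its determinant is therefore $\pm\nu$. So $W$ is a reduced finite group of order $\nu$, with identity $q$.

**Lemma 3.2.** *Every form in $I$ of degree less than $\omega$ vanishes at $q$.*

*Proof.* The ideal of minors has height $N$, so the Eagon–Northcott complex is its minimal resolution. In particular it is saturated and equals $I_W$. The largest shift in homological degree $i\geq1$ of the resolution of $R/I_W$ is $t+iu$. Thus $\operatorname{reg}(R/I_W)=Nu+t-N=\omega$, and $W$ fails to impose independent conditions on forms of degree $\omega-1$.

So there is a point of $W$ at which every form of degree $\omega-1$ through the other points vanishes. The group $W$ acts transitively on itself by linear automorphisms of $\mathbf P^N$, so $q$ has this property too. For smaller degrees, multiply by a power of $x_0$. ∎

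### 3.2. Two lemmas on the cotangent bundle

Let
$$U=\Omega^1_{\mathbf P^N}(1)=\ker\big(R_1\otimes\mathcal O\to\mathcal O(1)\big).$$
It has rank $N$ and determinant $\mathcal O(-1)$. The next lemma is the only place where we use that $r$ is not a power of the characteristic.

**Lemma 3.3.** *$\operatorname{Hom}(\operatorname{Sym}^{N(r-1)}U,\mathcal O(-c))=0$ for all $c\ge r-1$.*

*Proof.* Put $M=N(r-1)$. Let $\varphi$ be such a homomorphism, and fix $x\in\mathbf P^N$. The fibre $V$ of $U$ at $x$ is the space of linear forms vanishing at $x$. We show that the map $\varphi_x$ on $\operatorname{Sym}^MV$ is zero.

Each hyperplane $V_0\subset V$ is the space of linear forms vanishing on a line $L$ through $x$. We have $U|_L\cong(V_0\otimes\mathcal O_L)\oplus\mathcal O_L(-1)$, and so
$$\operatorname{Sym}^MU|_L\cong\bigoplus_{a=0}^M\operatorname{Sym}^{M-a}V_0\otimes\mathcal O_L(-a).$$
The summands with $a\le r-2$ have no nonzero map to $\mathcal O_L(-c)$. Therefore
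$$\varphi_x\big(\operatorname{Sym}^{M-r+2}V_0\cdot\operatorname{Sym}^{r-2}V\big)=0\quad\text{for every hyperplane }V_0\subset V. \tag{6}$$

Fix a basis $z_1,\dots,z_N$ of $V$. By (6), $\varphi_x$ kills every monomial of degree $M$ that has an exponent at most $r-2$. The only other monomial of degree $M$ is $(z_1\cdots z_N)^{r-1}$.

Since $r$ is not a power of the characteristic, there is an $i$ with $0<i<r$ and $\binom ri\ne0$ in $K$. Apply (6) with $V_0=\langle z_1+z_2,z_3,\dots,z_N\rangle$. It shows that $\varphi_x$ kills
$$(z_1+z_2)^r(z_3\cdots z_N)^{r-1}\cdot z_1^{\,r-1-i}z_2^{\,i-1}.$$
The coefficient of $(z_1\cdots z_N)^{r-1}$ in this polynomial is $\binom ri$. So $\varphi_x$ kills that monomial too. ∎

**Lemma 3.4.** *For $1\le i\le N$ and $j\ge0$, the bundle $\mathcal S_{ij}=\operatorname{Sym}^jU\otimes\bigwedge^iU$ is $(j+1)$-regular.*

*Proof.* We use two facts valid in every characteristic. The bundle $\Omega^i(i+1)$ is 0-regular, by Bott's formula. A tensor product of 0-regular vector bundles on $\mathbf P^N$ is 0-regular [L, Proposition 1.8.9].

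Put $\mathcal G=U(1)$. Then $\bigwedge^a\mathcal G=\Omega^a(2a)$ is 0-regular for $a\ge1$. For $j\ge1$ there is an exact Koszul complex
$$\cdots\to{\textstyle\bigwedge^2}\mathcal G\otimes\operatorname{Sym}^{j-2}\mathcal G\to\mathcal G\otimes\operatorname{Sym}^{j-1}\mathcal G\to\operatorname{Sym}^j\mathcal G\to0 .$$
By induction on $j$, it shows that $\operatorname{Sym}^j\mathcal G$ is 0-regular. Hence so is $\mathcal S_{ij}(j+1)=\operatorname{Sym}^j\mathcal G\otimes\Omega^i(i+1)$. ∎

### 3.3. Interpolation

Let $\mathcal I$ be the ideal sheaf of $W$.

**Proposition 3.5.** *The restriction map $R_d\to H^0\big((\mathcal O/\mathcal I^m)(d)\big)$ is surjective.*

*Proof.* Let $\pi:\mathbf P^N\to\mathbf P^N$ be the map $(x_i)\mapsto(x_i^t)$. Then $\pi^*U$ is the kernel of $(x_0^t,\dots,x_N^t):\mathcal O^{N+1}\to\mathcal O(t)$, and it is locally generated by the Koszul relations.

Put $\mathcal F=(\pi^*U)(-u)$. The map $\mathcal F\to\mathcal O$ given by $(a_i)\mapsto\sum a_ix_{i+1}^u$ sends the Koszul relations to the minors, so its image is $\mathcal I$. Since $\mathcal F$ has rank $N$ and $W$ has codimension $N$, the Koszul complex $\bigwedge^\bullet\mathcal F$ resolves $\mathcal O_W$, and
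$$\operatorname{Sym}^j\mathcal F\otimes\mathcal O_W\cong\mathcal I^j/\mathcal I^{j+1}.$$

We claim that
$$H^i\big(\operatorname{Sym}^j\mathcal F\otimes{\textstyle\bigwedge^i}\mathcal F\otimes\mathcal O(d)\big)=0\qquad(1\le i\le N,\ \ 0\le j\le m-1). \tag{7}$$
The bundle in (7) is $(\pi^*\mathcal S_{ij})(a)$, where
$$a=d-(i+j)u=(Nr-i-j)u+r(t-N)-1 .$$

The ring $R$ is free over $K[x_0^t,\dots,x_N^t]$, with basis the monomials whose exponents are all less than $t$. Hence $\pi_*\mathcal O(a)$ is a direct sum of line bundles $\mathcal O(l)$ with
$$lt\ \ge\ a-(N+1)(t-1). \tag{8}$$
By the projection formula, it suffices to show $H^i(\mathcal S_{ij}(l))=0$ for these $l$. Note that $i+j\le Nr$, with equality only for $(i,j)=(N,m-1)$.

*Case $i+j<Nr$.* Since $t\geq m>N$, we have $a\ge u\ge(m+N)t$. By (8), $l\ge m-1\ge j$. Lemma 3.4 gives the vanishing.

*Case $(i,j)=(N,m-1)$.* Now (8) reads
$$lt\ge(r-N-1)t-N(r-1).$$
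Since $t>N(r-1)$, we get $l+N\ge r-1$. By Serre duality, $H^N(\mathcal S_{N,m-1}(l))$ is dual to
$$\operatorname{Hom}\big(\operatorname{Sym}^{N(r-1)}U,\ \mathcal O(-l-N)\big).$$
This vanishes by Lemma 3.3, and (7) is proved.

Tensor the Koszul resolution with $\operatorname{Sym}^j\mathcal F\otimes\mathcal O(d)$. By (7), the map
$$H^0\big(\operatorname{Sym}^j\mathcal F\otimes\mathcal O(d)\big)\to H^0\big((\mathcal I^j/\mathcal I^{j+1})(d)\big)$$
is surjective for $0\le j\le m-1$. It factors through $H^0(\mathcal I^j(d))\subseteq R_d$. Any section of $(\mathcal O/\mathcal I^m)(d)$ can therefore be lifted to $R_d$ by successive corrections for $j=0,\dots,m-1$. ∎

### 3.4. End of the proof

By Proposition 3.5, there is a form $g$ of degree $d=r\omega-1$ that vanishes to order at least $m$ at every point of $W\setminus\{q\}$ and does not vanish at $q$. Thus $g\in I^{(m)}$.

Consider the map $R\to K[z]$ sending every $x_i$ to $z$. By Lemma 3.2 it sends $I$ into $(z^\omega)$. So it sends $\overline{I^r}$ into the integrally closed ideal $(z^{r\omega})$. But it sends $g$ to a nonzero scalar multiple of $z^{r\omega-1}$. Hence $g\notin\overline{I^r}$. This proves Theorem 3.1 and Theorem C. ∎

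**Examples over $\mathbf C$.**

- Taking $(N,r,t,u)=(2,3,5,35)$ gives 1424 points of $\mathbf P^2$ with $I^{(5)}\not\subseteq\overline{I^3}$.
- Taking $(N,r,t,u)=(3,2,4,28)$ gives 25599 points of $\mathbf P^3$ with $I^{(4)}\not\subseteq\overline{I^2}$.
- Parameters $t,u$ that are admissible for $r_0$ are admissible for every $2\le r\le r_0$. So one point set violates (H) throughout this range.

**Remark.** Over $\mathbf C$, for $r\geq2$, the least $m$ such that $I^{(m)}\subseteq I^r$ for all point sets in $\mathbf P^N$ lies between $Nr-N+2$ and $Nr$. This determines it for $N=2$. We do not determine it for $N\ge3$.
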